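\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

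\title[Optimal exponents for parabolic mixed problems]{The optimal range of exponents for parabolic mixed boundary value problems in mixed-norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the exponents for which $L_{q,p}$-estimates and solvability hold for the parabolic Dirichlet-conormal problem in Reifenberg-flat cylinders, when the separation depends on time and is locally close to a Lipschitz graph. Every $q\in(1,\infty)$ and every $A_q$ weight in time is allowed. The range of $p$ is an open interval containing $[3/2,3]$, and no $p$ outside $[3/2,3]$ works for all Lipschitz constants.
\end{abstract}

\maketitle

%========================================
\section{Introduction}
%========================================

Given a domain $\Omega\subset\bR^d$, $d\ge2$, not necessarily bounded, and $T\in(-\infty,\infty]$, put $\cQ^T=(-\infty,T)\times\Omega$. Suppose that the lateral boundary of $\cQ^T$ consists of a Dirichlet part $\cD^T$ and a conormal part $\cN^T$, which meet along a separation $\Gamma^T$ that may move with time. We study the problem
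\begin{equation}\label{eq:main}
\begin{cases}
\cP u-\lambda u=D_ig_i+f&\text{in }\cQ^T,\\
\cB u=g_in_i&\text{on }\cN^T,\\
u=0&\text{on }\cD^T.
\end{cases}
\end{equation}
Here $\cP u=-u_t+D_i(a^{ij}D_ju)$, $\cB u=a^{ij}D_ju\,n_i$, the vector $n$ is the outer normal, and $a=(a^{ij})$ is symmetric and uniformly elliptic. Solutions are in general singular along $\Gamma^T$. We ask for which $p$ and $q$ data in $L_{q,p}=L^t_qL^x_p$ produce a solution with $Du\in L_{q,p}$.

Choi, Dong, and Li studied this question when $a$ has small mean oscillation, $\Omega$ is Reifenberg-flat, and the separation is close at every small scale to the graph of an $M$-Lipschitz function of $m$ variables, $0\le m\le d-2$. They treated $q=p$ in \cite{CDL22}. In \cite{CDL23} they proved unique solvability for
\begin{equation}\label{eq:old}
\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1},\qquad p<q<\frac{2p}{(m+1)(p-2)_+},
\end{equation}
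and, if the separation does not move, for the same $p$ and all $q\in(1,\infty)$. They left open whether larger $q$ are allowed for a moving separation. The interval for $p$ in \eqref{eq:old} also appears in the elliptic result of Dong and Li \cite{DL21}. It is optimal for $m=0$, but it shrinks to $\{2\}$ as $m\to\infty$.

In this paper, under the same hypotheses, we prove unique solvability for
\begin{equation}\label{eq:new}
\frac{p_*}{p_*-1}<p<p_*,\qquad 1<q<\infty,
\end{equation}
with any Muckenhoupt weight $w\in A_q$ in time. Here $p_*$ is the critical exponent of a stationary model problem in a half space. We show that
\[
p_*=4\ \text{ if }m=0,\qquad 3<p_*\le4\ \text{ for all }m,\qquad
p_*\le3+\frac6{\log M}\ \text{ if }m\ge1,\ M>1.
\]
We also show that the result is false for every other $p\in(1,\infty)$, including the endpoints in \eqref{eq:new}, whatever $q$ is. Thus the question in \cite{CDL23} has an affirmative answer, and for each $m\ge1$ the pairs that work for all $M$ are exactly those in $[3/2,3]\times(1,\infty)$. Finally, an example shows that the coefficients cannot be allowed to be merely measurable in time.

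Earlier parabolic results include the $L_2$ theory of Savar\'e \cite{Sav97b} for moving separations and the work of Hieber and Rehberg \cite{HR08} for fixed ones. For weighted mixed-norm estimates with a single boundary condition, see Dong and Kim \cite{DK18}. Elliptic problems with a Reifenberg-flat separation are treated in \cite{CDL21,KL26}. The interval $[3/2,3]$ is familiar from Jerison and Kenig \cite{JK95} for the Dirichlet problem in Lipschitz domains. It was obtained by I.~Mitrea and M.~Mitrea \cite{MM07} for the mixed problem in creased domains, a class which excludes boundaries that are smooth at the separation. Our stationary model is the extension problem for the half-Laplacian in a Lipschitz domain. Counterparts for the fractional Laplacian of Dahlberg's theorem and of the optimal Sobolev estimates were recently obtained by Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR26} and by Ma and Yang \cite{MY26}. We therefore claim no priority for the threshold $3$ in the stationary flat model, although we give a direct proof of what we need.

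The proof has two parts. For the model problem, we combine the translation argument of Savar\'e \cite{Sav97a} (see also Brown and Croyle \cite{BC21}) with a H\"older estimate, in the spirit of \cite{JK95}. This replaces the Sobolev embedding in $\bR^{m+2}$ responsible for \eqref{eq:old}. For the general problem, we follow \cite{CDL23} in using Krylov's idea \cite{Kr07} of working in the time variable alone. The obstacle in \cite{CDL23} is that the error in the decomposition solves a problem with only an $L_2$ theory. We do not estimate the error through an equation. We compare $U=|Du|+\sqrt\lambda|u|$ with the corresponding function $V$ for a flat problem, using compactness as in Byun and Wang \cite{BW05}. The error $(U-V)_+$ is small in $L_2$ and is bounded by $U$, so it is small in $L_p$ by interpolation.

Section \ref{S2} contains the notation and the statements. Section \ref{S3} treats the $L_2$ theory and the model problem. The a priori estimate is proved in Section \ref{S4}, solvability in Section \ref{S5}, and the negative results in Section \ref{S6}.

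%========================================
\section{Notation and main results}\label{S2}
%========================================

We mostly keep the notation of \cite{CDL23}. Points of $\bR^{d+1}$ are written $X=(t,x)$ and $Y=(s,y)$, and $\rho(X,Y)=\max\{|t-s|^{1/2},|x-y|\}$. Let $\cQ=\bR\times\Omega$, let $\cD$ be a relatively open subset of $\p\cQ$, and put $\cN=\p\cQ\setminus\cD$ and $\Gamma=\overline\cD\cap\cN$. A superscript $T$ indicates intersection with $\{t<T\}$. We write
\begin{gather*}
I_r(t)=(t-r^2,t+r^2),\qquad \bQ_r(X)=I_r(t)\times B_r(x),\\
\Omega_r(x)=\Omega\cap B_r(x),\qquad \cQ_r(X)=(t-r^2,t)\times\Omega_r(x),
\end{gather*}
and omit centers at the origin. We also write $\bR^d_+=\{x^1>0\}$ and $B_r^+=B_r\cap\bR^d_+$. The average of $h$ over a set $Q$ is $(h)_Q$, and $p'=p/(p-1)$.

Let $p,q\in(1,\infty)$. For a weight $w$ on $\bR$, put $w'=w^{1-q'}$ and $[w]_{A_q}=\sup_I(w)_I(w')_I^{q-1}$, where $I$ ranges over bounded intervals. For $w\in A_q$, that is, $[w]_{A_q}<\infty$, set
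\[
\|u\|_{L_{q,p,w}(\cQ^T)}=\Big(\int_{-\infty}^T\|u(t,\cdot)\|_{L_p(\Omega)}^q\,w(t)\,dt\Big)^{1/q}.
\]
The space $W^{0,1}_{q,p,w}(\cQ^T)$ consists of all $u$ with $u,Du\in L_{q,p,w}(\cQ^T)$. Let $C^\infty_{\cD^T}$ be the set of functions in $C_c^\infty(\bR^{d+1})$ which vanish near $\cD^T$, and let $W^{0,1}_{q,p,w,\cD^T}(\cQ^T)$ be the closure of their restrictions to $\cQ^T$. A \emph{test function} is an element of $C^\infty_{\cD^T}$ vanishing at $t=T$. A function $u\in W^{0,1}_{q,p,w,\cD^T}(\cQ^T)$ belongs to $\cH^1_{q,p,w,\cD^T}(\cQ^T)$ if there are $h_0,\dots,h_d\in L_{q,p,w}(\cQ^T)$ such that
\[
\langle u_t,\varphi\rangle:=-\int_{\cQ^T}u\varphi_t\,dX=\int_{\cQ^T}(h_0\varphi-h_iD_i\varphi)\,dX
\]
for all test functions $\varphi$. It \emph{solves} \eqref{eq:main} if, for all test functions,
\begin{equation}\label{eq:weak}
\int_{\cQ^T}(u\varphi_t-aDu\cdot D\varphi-\lambda u\varphi)\,dX=\int_{\cQ^T}(f\varphi-g\cdot D\varphi)\,dX.
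\end{equation}
We drop $w$ when $w=1$, and write a single exponent when $p=q$.

\subsection{Assumptions and main results}
Fix $\Lambda\in(0,1]$, $R_0>0$, $m\in\{0,\dots,d-2\}$, and $M>0$. The matrix $a$ is always measurable and symmetric, with
\begin{equation}\label{eq:ell}
\Lambda|\xi|^2\le a\xi\cdot\xi\le\Lambda^{-1}|\xi|^2,\qquad\xi\in\bR^d.
\end{equation}
The next two hypotheses are those of \cite{CDL22,CDL23}.

\begin{assumption}[$\theta$]\label{A1}
$\big(|a-(a)_{\cQ_R(X)}|\big)_{\cQ_R(X)}\le\theta$ whenever $X\in\overline\cQ$ and $0<R\le R_0$.
\end{assumption}

\begin{assumption}[$\gamma;m,M$]\label{A2}
The following hold for every $R\in(0,R_0]$.
\begin{enumerate}[$(a)$]
\item If $x_0\in\p\Omega$, then in some orthonormal coordinates centered at $x_0$,
\begin{equation}\label{eq:flat}
B_R\cap\{x^1>\gamma R\}\subset\Omega_R\subset B_R\cap\{x^1>-\gamma R\}.
\end{equation}
\item If $X_0\in\Gamma$, these coordinates can be chosen so that, for some $M$-Lipschitz function $\phi=\phi(x^3,\dots,x^{m+2})$ with $\phi(0)=0$,
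\begin{align*}
\p\cQ\cap\bQ_R(X_0)\cap\{x^2>\phi+\gamma R\}&\subset\cD,\\
\p\cQ\cap\bQ_R(X_0)\cap\{x^2<\phi-\gamma R\}&\subset\cN.
\end{align*}
A function of zero variables is a constant.
\end{enumerate}
\end{assumption}

A \emph{flat configuration} consists of a constant symmetric matrix $a$ satisfying \eqref{eq:ell}, together with
\[
\Omega=\bR^d_+,\qquad\cD=\bR\times\{x^1=0,\ x^2>\phi(x^3,\dots,x^{m+2})\},
\]
where $\phi$ is any $M$-Lipschitz function. It satisfies both assumptions for all $\theta$, $\gamma$, and $R_0$. Put $E=\{x^1=0,\ x^2\ge\phi\}$. We call $v\in W^1_2(B_R^+)$ a \emph{stationary solution} with right-hand side $f$ if its trace vanishes on $E\cap B_R$ and
\begin{equation}\label{eq:stat}
\int_{B_R^+}aDv\cdot D\varphi\,dx=-\int_{B_R^+}f\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(B_R\setminus E).
\end{equation}
An exponent $p\ge2$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
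\|Dv\|_{L_p(B_1^+)}\le C\big(\|v\|_{L_\infty(B_2^+)}+\|f\|_{L_\infty(B_2^+)}\big)
\end{equation}
with one constant $C$ for all flat configurations and all stationary solutions in $B_2^+$. We define $p_*=p_*(d,\Lambda,m,M)$ as the supremum of the admissible exponents.

\begin{theorem}\label{T1}
\begin{enumerate}[$(a)$]
\item We have $3<p_*\le4$, and $p_*=4$ if $m=0$.
\item Let $p\in(p_*',p_*)$, $q\in(1,\infty)$, and $A\ge1$. There are positive constants $\theta,\gamma,L,C$, depending only on $d,\Lambda,m,M,p,q,A$, with the following property. Suppose that Assumptions \ref{A1} $(\theta)$ and \ref{A2} $(\gamma;m,M)$ hold, $[w]_{A_q}\le A$, and $\lambda\ge LR_0^{-2}$. Then for all $g_i,f\in L_{q,p,w}(\cQ^T)$, problem \eqref{eq:main} has exactly one solution $u\in\cH^1_{q,p,w,\cD^T}(\cQ^T)$, and
\begin{equation}\label{eq:est}
\|Du\|+\lambda^{1/2}\|u\|\le C\big(\|g\|+\lambda^{-1/2}\|f\|\big),
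\end{equation}
all norms being those of $L_{q,p,w}(\cQ^T)$.
\end{enumerate}
In particular, $(b)$ applies to every $p\in[3/2,3]$, and to every $p\in(4/3,4)$ if $m=0$.
\end{theorem}

The range of $p$ cannot be enlarged.

\begin{theorem}\label{T2}
\begin{enumerate}[$(a)$]
\item Let $p\in(1,\infty)\setminus(p_*',p_*)$, $q\in(1,\infty)$, $\lambda>0$, $w=1$, and $T=\infty$. There is no constant $C$ such that, for every flat configuration and all $g_i,f\in L_{q,p}(\cQ)$, problem \eqref{eq:main} has a unique solution in $\cH^1_{q,p,\cD}(\cQ)$ and \eqref{eq:est} holds.
\item If $m\ge1$ and $M>1$, then $p_*\le3+6/\log M$.
\end{enumerate}
\end{theorem}

Nor can the mean oscillation in Assumption \ref{A1} be taken in $x$ alone.

\begin{proposition}\label{P3}
Let $1/p+1/q<1/2$, $\Omega=\bR^2_+$, $\cD=\bR\times\{x^1=0,\,x^2>0\}$, and $T=\infty$. There are a bounded, uniformly elliptic, diagonal matrix $a=a(t)$ and $f\in C_c^\infty(\cQ)$ such that, for every $\lambda>0$, problem \eqref{eq:main} with $g=0$ has no solution in $\cH^1_{q,p,\cD}(\cQ)$.
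\end{proposition}

\begin{remark}
For $m=0$ and $2<p<4$, the condition $1/p+1/q<1/2$ describes exactly the region left open in \cite{CDL23}.
\end{remark}

\begin{remark}
Lemma \ref{L:stat} gives $p_*\ge2+1/(1-\alpha)$, where $\alpha$ is determined by a spherical eigenvalue. For $m\ge1$ and fixed $M$, we do not have a closed formula for $p_*$.
\end{remark}

%========================================
\section{Preliminary estimates}\label{S3}
%========================================

\begin{notation}
In Sections \ref{S3} and \ref{S4} we take $T=\infty$. Constants implicit in $\lesssim$ may depend on $d,\Lambda,m,M$, on the exponents, and on the bound for the weight, but not on $\lambda$, $R_0$, radii, or smallness parameters. We put
\[
U=|Du|+\lambda^{1/2}|u|,\qquad F=|g|+\lambda^{-1/2}|f|.
\]
Each of $u$, $Du$, $U$, and $F$ is extended by zero outside $\cQ$.
\end{notation}

\subsection{\texorpdfstring{$\cH^1_2$}{H12} solvability and duality}
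In this subsection Assumption \ref{A1} is not used. We suppose that Assumption \ref{A2} holds with $\gamma\le\gamma_0$, where $\gamma_0=\gamma_0(d)\le1/48$ is so small that the following two facts are available.

First, $\Omega$ is a $W^1_p$-extension domain for every $p\in(1,\infty)$ \cite{LMS14}. Hence $C_c^\infty(\bR^d)$ is dense in $W^1_p(\Omega)$, and $C_c^\infty(\bR^{d+1})$ is dense in $W^{0,1}_{q,p,w}(\cQ)$.

Second, by \cite[Theorem 3.1]{CDL21}, if $x_0\in\p\Omega$, $r\le R_0/4$, and $1<s<d$, then
\[
\|u-(u)_{\Omega_r(x_0)}\|_{L_{ds/(d-s)}(\Omega_r(x_0))}\le C(d,s)\|Du\|_{L_s(\Omega_{2r}(x_0))}.
\]
By H\"older's inequality, for each $p\in(1,\infty)$ there is therefore $\tilde p>p$ with
\begin{equation}\label{eq:SP}
\big(|u-(u)_{\Omega_r(x_0)}|^{\tilde p}\big)^{1/\tilde p}_{\Omega_r(x_0)}\lesssim r\,(|Du|^p)^{1/p}_{\Omega_{2r}(x_0)}.
\end{equation}

\begin{lemma}\label{L:geo}
Let $X_0\in\p\cQ$, $r\le R_0/20$, and $c=1/(2+2M)$.
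\begin{enumerate}[$(a)$]
\item If $\bQ_r(X_0)$ meets both $\cD$ and $\cN$, then $\bQ_{2r}(X_0)$ meets $\Gamma$.
\item If $X_0\in\overline\cD$, there is $z\in\p\Omega$ such that $B_{cr}(z)\subset B_{5r}(x_0)$ and $I_r(t_0)\times B_{cr}(z)$ does not meet $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $x,y\in\p\Omega$ and $\ell=|x-y|\le R_0/2$. By \eqref{eq:flat} at $x$ with $R=2\ell$, the line through $(x+y)/2$ parallel to $e_1$ meets $\p\Omega$ within distance $3\gamma\ell$ of $(x+y)/2$. This new point is within $3\ell/5$ of both $x$ and $y$. Repeated bisection gives a continuous path from $x$ to $y$ in $\p\Omega\cap\overline{B_{3\ell/2}(x)}$. Hence $\p\cQ\cap\bQ_r(X_0)$ lies in a connected subset of $\p\cQ\cap\bQ_{2r}(X_0)$. This subset must meet the relative boundary $\Gamma$ of $\cD$.

$(b)$ If $\bQ_r(X_0)\cap\cN=\emptyset$, take $z=x_0$. Otherwise $(a)$ gives $Y\in\Gamma\cap\bQ_{2r}(X_0)$. In the coordinates of Assumption \ref{A2} $(b)$ at $Y$ with $R=4r$, there is a point $z=(z^1,2r,0,\dots,0)\in\p\Omega$ with $|z^1|\le4\gamma r$. We have $B_{cr}(z)\subset B_{3r}(y)$, and $x^2-\phi\ge3r/2>\gamma R$ in $B_{cr}(z)$. Since $I_r(t_0)\subset I_{4r}(s)$, the assertion follows.
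\end{proof}

We say that $u$ \emph{vanishes on $\cD$} if $D(u\bI_\cQ)=(Du)\bI_\cQ$ as distributions in $\bR^{d+1}\setminus\cN$. This notion does not involve any exponent. Let $\Sigma_\ep=\{X:\rho(X,\cD)<\ep\}$. Mollifying the indicator of the complement of $\Sigma_{\ep/2}$, we obtain a smooth function $\chi_\ep$ with values in $[0,1]$ such that
\[
\chi_\ep=0\text{ in }\Sigma_{\ep/4},\quad\chi_\ep=1\text{ outside }\Sigma_\ep,\quad
\ep|D\chi_\ep|+\ep^2|\p_t\chi_\ep|\lesssim\bI_{\Sigma_\ep}.
\]
The next lemma is a version on time slices of the boundary Poincar\'e inequalities used in \cite{CDL21,CDL22}.

\begin{lemma}\label{L:hardy}
A function $u\in W^{0,1}_{q,p,w}(\cQ)$ belongs to $W^{0,1}_{q,p,w,\cD}(\cQ)$ if and only if it vanishes on $\cD$. In that case, for almost every $t$,
\begin{equation}\label{eq:poin}
\|u(t,\cdot)\|_{L_p(\Omega_r(x_0))}\lesssim r\|Du(t,\cdot)\|_{L_p(\Omega_{10r}(x_0))}
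\end{equation}
whenever $X_0\in\overline\cD$, $r\le R_0/20$, and $t\in I_r(t_0)$. Moreover, as $\ep\to0$,
\begin{equation}\label{eq:narrow}
\ep^{-1}\|u\bI_{\Sigma_\ep}\|_{L_{q,p,w}(\cQ)}\to0,
\end{equation}
and both $\chi_\ep u$ and $\chi_\ep^2u$ converge to $u$ in $W^{0,1}_{q,p,w}(\cQ)$.
\end{lemma}

\begin{proof}
Test functions vanish on $\cD$, and this property passes to limits.

Conversely, let $u$ vanish on $\cD$, and take $z$ from Lemma \ref{L:geo} $(b)$. For $t$ outside a fixed null set, $u(t,\cdot)\bI_\Omega$ belongs to $W^1_p(B_{cr}(z))$. It is zero on a fixed fraction of this ball, so
\[
\|u(t,\cdot)\|_{L_p(\Omega_{cr}(z))}\lesssim r\|Du(t,\cdot)\|_{L_p(\Omega_{cr}(z))}.
\]
Since $|\Omega_{cr}(z)|\gtrsim r^d$, this and \eqref{eq:SP} on $\Omega_{5r}(x_0)$ give \eqref{eq:poin}.

For fixed $t$, take a maximal $\ep$-separated set $\{x_j\}$ in $\{x:(t,x)\in\Sigma_\ep\}$, and points $Y_j\in\cD$ with $\rho((t,x_j),Y_j)<\ep$. Apply \eqref{eq:poin} at $Y_j$ with $r=2\ep$ and sum the $p$th powers. By bounded overlap,
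\[
\|(u\bI_{\Sigma_\ep})(t,\cdot)\|_{L_p(\Omega)}\lesssim\ep\|(\bI_{\Sigma_{20\ep}}Du)(t,\cdot)\|_{L_p(\Omega)}.
\]
Dominated convergence gives \eqref{eq:narrow}, and the convergence of $\chi_\ep u$ and $\chi_\ep^2u$ follows. Finally, if $\varphi_k\in C_c^\infty(\bR^{d+1})$ converge to $u$, then the test functions $\chi_\ep\varphi_k$ converge to $\chi_\ep u$. Hence $u\in W^{0,1}_{q,p,w,\cD}(\cQ)$.
\end{proof}

For $u\in\cH^1_{q,p,w,\cD}(\cQ)$, the functional $\langle u_t,\cdot\rangle$ extends continuously to $W^{0,1}_{q',p',w',\cD}(\cQ)$.

\begin{lemma}\label{L:green}
If $u\in\cH^1_{q,p,w,\cD}(\cQ)$ and $v\in\cH^1_{q',p',w',\cD}(\cQ)$, then $\langle u_t,v\rangle+\langle v_t,u\rangle=0$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_\ep$, and let $J$ be convolution in $t$ with an even mollifier. The operators $J$ and $\p_tJ$ are bounded on both weighted spaces, since they are dominated by multiples of the maximal operator in $t$. Approximating $v$ by test functions, we get
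\[
\langle u_t,\chi J(\chi v)\rangle=-\int_\cQ u\chi_tJ(\chi v)\,dX-\int_\cQ\chi u\,\p_tJ(\chi v)\,dX.
\]
Add the same identity with $u$ and $v$ interchanged. The last terms cancel, because the kernel of $\p_tJ$ is odd. Letting $J$ tend to the identity gives
\[
\langle u_t,\chi^2v\rangle+\langle v_t,\chi^2u\rangle=-2\int_\cQ uv\chi\chi_t\,dX.
\]
The right-hand side is bounded by $C\ep^{-2}\|u\bI_{\Sigma_\ep}\|_{L_{q,p,w}}\|v\bI_{\Sigma_\ep}\|_{L_{q',p',w'}}$. Now let $\ep\to0$ and use Lemma \ref{L:hardy}.
\end{proof}

The \emph{adjoint problem} is \eqref{eq:main} with the sign of the time derivative reversed. The reflection $t\mapsto-t$ turns it into a problem of the form \eqref{eq:main}, and preserves both assumptions. If $u$ and $v$ in Lemma \ref{L:green} solve \eqref{eq:main} and the adjoint problem, with data $(g,f)$ and $(\tilde g,\tilde f)$ in the corresponding spaces, then the lemma gives
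\begin{equation}\label{eq:dual}
\int_\cQ(\tilde fu-\tilde g\cdot Du)\,dX=\int_\cQ(fv-g\cdot Dv)\,dX.
\end{equation}

Let $O\subset\bR^{d+1}$ be open and $\lambda\ge0$. We call $u$ a \emph{homogeneous solution in $O$} if $\eta u\in W^{0,1}_{2,\cD}(\cQ)$ for all $\eta\in C_c^\infty(O)$, and \eqref{eq:weak} holds with zero data for all test functions supported in $O$. Unique solvability in $\cH^1_2$ is known from \cite{CDL22}; we include the short proof.

\begin{lemma}\label{L:L2}
\begin{enumerate}[$(a)$]
\item If $u$ is a homogeneous solution in $O$ and $\eta\in C_c^\infty(O)$, then
\begin{equation}\label{eq:energy}
\int_\cQ\eta^2(aDu\cdot Du+\lambda u^2)\,dX=\int_\cQ(\eta\eta_tu^2-2\eta u\,aDu\cdot D\eta)\,dX.
\end{equation}
Consequently, if $r<R$ and $\bQ_R(X)\subset O$, then
\begin{equation}\label{eq:cacc}
\|U\|_{L_2(\bQ_r(X))}\lesssim(R-r)^{-1}\|u\|_{L_2(\bQ_R(X))}.
\end{equation}
\item If $\lambda>0$, $u$ is a homogeneous solution in $\bR^{d+1}$, and $\|u\|_{L_2(\bQ_R)}$ grows at most polynomially in $R$, then $u=0$.
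\item If $\lambda>0$ and $F\in L_2(\cQ)$, then \eqref{eq:main} has a unique solution in $\cH^1_{2,\cD}(\cQ)$, and $\|U\|_{L_2(\cQ)}\lesssim\|F\|_{L_2(\cQ)}$. If $F=0$ for $t<T_1$, then $u=0$ for $t<T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Using $\eta\varphi$ in \eqref{eq:weak}, we find
\[
\langle(\eta u)_t,\varphi\rangle=\int_\cQ\big(u\eta_t\varphi-aDu\cdot D(\eta\varphi)-\lambda u\eta\varphi\big)\,dX.
\]
Thus $\eta u\in\cH^1_{2,\cD}(\cQ)$. By Lemma \ref{L:green}, $\langle(\eta u)_t,\eta u\rangle=0$, which is \eqref{eq:energy}. Young's inequality gives \eqref{eq:cacc}.

$(b)$ Iterating \eqref{eq:cacc} gives $\|u\|_{L_2(\bQ_R)}\le C_k(\sqrt\lambda R)^{-k}\|u\|_{L_2(\bQ_{2^kR})}$. Fix $k$ large and let $R\to\infty$.

$(c)$ The negative of the left-hand side of \eqref{eq:weak} is continuous in $u\in W^{0,1}_{2,\cD}(\cQ)$ for each $\varphi$. It is coercive on test functions, since $\int_\cQ\varphi\varphi_t\,dX=0$. Existence follows from J.-L.~Lions' form of the Lax--Milgram lemma \cite[Section III.2]{Sho97}. Any solution satisfies $\langle u_t,u\rangle=0$, which gives the estimate and uniqueness. For the last assertion, the proof of \eqref{eq:energy} applies to a smooth nonincreasing $\eta=\eta(t)\ge0$ which is constant near $-\infty$ and supported in $\{t<T_1\}$. The right-hand side is then nonpositive, so $\eta u=0$.
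\end{proof}

\subsection{Equations with constant coefficients in a half space}
The cone
\[
\cC=\{\xi\in\bR^d:\xi^1=0,\ \xi^2\ge M|(\xi^3,\dots,\xi^{m+2})|\}
\]
satisfies $E+\cC\subset E$ in every flat configuration. Let $\mu$ be the infimum, over constant symmetric $a$ satisfying \eqref{eq:ell}, of the first Dirichlet eigenvalue of $\bS^{d-1}\setminus a^{-1/2}\cC$. Define $\alpha\ge0$ by $\alpha(\alpha+d-2)=\mu$.

The set $\bS^{d-1}\cap a^{-1/2}\cC$ contains a cap of an equator with radius at least $c(\Lambda,M)$ (a point, if $d=2$). The Poincar\'e inequality for functions with zero trace on such a cap gives $\mu>0$. If $m=0$, then $a^{-1/2}\cC$ is a rotation of $\{x^1=0,\,x^2\ge0\}$. The function
\begin{equation}\label{eq:sqrt}
\operatorname{Re}\,(-x^2+ix^1)^{1/2}
\end{equation}
vanishes on this set, and is positive, harmonic, and homogeneous of degree $1/2$ in its complement. Its restriction to the sphere is therefore a first eigenfunction. By domain monotonicity,
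\begin{equation}\label{eq:alpha}
0<\alpha\le1/2,\qquad\text{and}\qquad\alpha=1/2\ \text{ if }m=0.
\end{equation}

We shall use the following density statement. Every $z\in W^1_2(\bR^d)$ with compact support in $B_R$ and zero trace on $E$ is a $W^1_2$-limit of functions in $C_c^\infty(B_R\setminus E)$. Indeed, for small $\tau>0$ the trace of $z(\cdot+\tau e_2)$ vanishes on a relative neighborhood of $E$. This translate is thus the sum of a function vanishing near $E$ and a function with zero trace on $\{x^1=0\}$.

\begin{lemma}\label{L:stat}
Every $p$ with $2\le p<2+1/(1-\alpha)$ is admissible.
\end{lemma}

\begin{proof}
Choose an orthogonal matrix $O$ such that $\Theta=a^{1/2}O$ maps $\bR^d_+$ onto itself. The substitution $x\mapsto\Theta x$ turns the operator into the Laplacian. We keep the names $E$ and $\cC$ for $\Theta^{-1}E$ and $\Theta^{-1}\cC$, and extend $v$ and $f$ evenly in $x^1$. By interior estimates, covering, and scaling, it suffices to prove the following: if $v\in W^1_2(B_4)$ has zero trace on $E\cap B_4$, $\Delta v=f$ in $B_4\setminus E$, and $|v|,|f|\le1$, then $\|Dv\|_{L_p(B_1^+)}\lesssim1$.

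Fix $\beta\in(0,\alpha)$ and $\sigma\in(0,1)$ with $(1-\beta)(p-2)<\sigma$.

\textbf{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{eq:point}
|Dv(x)|\lesssim(x^1)^{\beta-1}\qquad\text{in }B_1^+.
\end{equation}
Put $\nu=\beta(\beta+d-2)<\mu$. By the Lax--Milgram lemma there is $h\in H^1_0(\bS^{d-1}\setminus\cC)$ with $-\Delta_{\bS^{d-1}}h-\nu h=1+\nu$ and $\|h\|_{L_2}\lesssim1$. Testing with the negative part of $h$ shows that $h\ge0$. The function $\psi(x)=|x|^\beta(1+h(x/|x|))$ belongs to $W^1_{2,\rm loc}(\bR^d)$ and satisfies
\[
\psi\ge|x|^\beta,\qquad-\Delta\psi=|x|^{\beta-2}\ \text{ in }\bR^d\setminus\cC.
\]
Let $x_0\in E\cap B_2$, so that $x_0+\cC\subset E$. The function $\varphi=(\pm v-\psi(\cdot-x_0))_+$ is supported in $\overline{B_1(x_0)}$ and has zero trace on $E$. By density it may be used in the equations for both $v$ and $\psi(\cdot-x_0)$; note that $|x|^{\beta-2}\in L_{s,\rm loc}$ for some $s>2d/(d+2)$. We obtain
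\[
\int|D\varphi|^2\,dx=\int\big(\mp f-|x-x_0|^{\beta-2}\big)\varphi\,dx\le0.
\]
Hence $|v|\le\psi(\cdot-x_0)$, and $(|v|)_{B_r(x_0)}\lesssim r^\beta$ for $r\le1$.

Let $x\in B_1^+$ and $r=\operatorname{dist}(x,E)\ge x^1$. If $r\ge1/2$, the interior gradient estimate gives $|Dv(x)|\lesssim1$. Otherwise, take a nearest point $x_0\in E$. The same estimate in $B_r(x)\subset B_{2r}(x_0)$ gives
\[
|Dv(x)|\lesssim r^{-1}(|v|)_{B_{2r}(x_0)}+r\lesssim r^{\beta-1}.
\]
This proves \eqref{eq:point}.

\textbf{Step 2: an $L_2$ bound on hyperplanes.} Write $x=(x^1,x')$. Let $z=\eta v$, where $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. We claim that
\begin{equation}\label{eq:slice}
\int_{\bR^{d-1}}|Dz(\tau,x')|^2\,dx'\lesssim\tau^{\sigma-1},\qquad0<\tau<1.
\end{equation}
Put $G=-\eta f-2D\eta\cdot Dv-v\Delta\eta$. The Caccioppoli inequality gives $\|z\|_{W^1_2}+\|G\|_{L_2}\lesssim1$. Also, $\int Dz\cdot D\varphi=\int G\varphi$ for every $\varphi\in W^1_2(\bR^d)$ with zero trace on $E$. For $y\in\cC$, the translate $z_y=z(\cdot+y)$ has zero trace on $E$ and the same Dirichlet integral as $z$. Therefore
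\[
\|Dz-Dz_y\|_{L_2}^2=2\int Dz\cdot D(z-z_y)\,dx=2\int G(z-z_y)\,dx\lesssim|y|.
\]
Every $y=(0,y')$ is a difference of two vectors in $\cC$ of length at most $C|y|$, so this bound holds for all such $y$. The left-hand side is also bounded by a constant. Integrating against $|y'|^{1-d-\sigma}\,dy'$ and using Plancherel's theorem, we get
\begin{equation}\label{eq:tang}
\int_\bR\int_{\bR^{d-1}}\langle\xi\rangle^{2+\sigma}|\hat z(\tau,\xi)|^2\,d\xi\,d\tau\lesssim1.
\end{equation}
Here $\hat z$ is the Fourier transform in $x'$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Let $z_1=(1-\Delta)^{-1}(G+z)$ in $\bR^d$. Since $\|z_1\|_{W^2_2}\lesssim1$, both \eqref{eq:slice} and \eqref{eq:tang} hold for $z_1$. The difference $z_0=z-z_1\in W^1_2$ solves $\Delta z_0=z_0$ in $\bR^d_+$. Hence $\hat z_0(\tau,\xi)=e^{-\tau\langle\xi\rangle}b(\xi)$ for $\tau>0$, and \eqref{eq:tang} gives $\int\langle\xi\rangle^{1+\sigma}|b|^2\,d\xi\lesssim1$. Thus
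\[
\int|Dz_0(\tau,x')|^2\,dx'\lesssim\int\langle\xi\rangle^2e^{-2\tau\langle\xi\rangle}|b|^2\,d\xi\lesssim\tau^{\sigma-1},
\]
which proves \eqref{eq:slice}.

Combining \eqref{eq:point} and \eqref{eq:slice}, we conclude that
\[
\int_{B_1^+}|Dv|^{p-2}|Dv|^2\,dx\lesssim\int_0^1\tau^{\sigma-1-(1-\beta)(p-2)}\,d\tau\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:model}
Let $2\le p<p_*$ and $\lambda\ge0$. Consider a flat configuration, or a constant matrix $a$ with $\Omega=\bR^d$. If $v$ is a homogeneous solution in $\bQ_4$ and $V=|Dv|+\lambda^{1/2}|v|$, then
\[
\operatorname*{ess\,sup}_{t\in I_1}\|V(t,\cdot)\|_{L_p(B_1)}\lesssim\|v\|_{L_2(\bQ_3)}.
\]
\end{lemma}

\begin{proof}
The problem is invariant under time translations. By mollification and Fatou's lemma, we may assume that $v$ is smooth in $t$ and that $v$ and $v_t$ are homogeneous solutions near $\overline{\bQ_3}$. Testing with $\eta^2v_t$ and using the symmetry of $a$, we get
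\[
\int_\cQ\eta^2v_t^2\,dX=\int_\cQ\big(\eta\eta_t(aDv\cdot Dv+\lambda v^2)-2\eta v_t\,aDv\cdot D\eta\big)\,dX.
\]
We bound $v_t$ by this identity and \eqref{eq:cacc}, and $\lambda v$ by two applications of \eqref{eq:cacc}. The result is
\[
\|v_t\|_{L_2(\bQ_{5/2})}+(1+\lambda)\|v\|_{L_2(\bQ_{5/2})}\lesssim\|v\|_{L_2(\bQ_3)}.
\]
For $k\ge0$, the truncations $\eta^2(\pm v-k)_+$ have zero trace on $E$. When they are used in the equation, the term containing $\lambda$ has the favorable sign. The De Giorgi iteration \cite[Chapters II and III]{LSU68} therefore gives $\|v\|_{L_\infty(\bQ_2)}\lesssim\|v\|_{L_2(\bQ_{5/2})}$, and likewise for $v_t$. Hence
\[
\|v_t\|_{L_\infty(\bQ_2)}+(1+\lambda)\|v\|_{L_\infty(\bQ_2)}\lesssim\|v\|_{L_2(\bQ_3)}.
\]
For each $t\in I_1$, the function $v(t,\cdot)$ is a stationary solution with right-hand side $v_t+\lambda v$. Now apply \eqref{eq:adm}, or the interior gradient estimate if $\Omega=\bR^d$.
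\end{proof}

%========================================
\section{Higher regularity of \texorpdfstring{$\cH^1_2$}{H12} solutions}\label{S4}
%========================================

For $0<\delta\le\gamma_0$, we say that $(\mathrm H_\delta)$ holds if Assumptions \ref{A1} $(\delta)$ and \ref{A2} $(\delta;m,M)$ hold and $\lambda R_0^2\ge1/\delta$. The goal of this section is the following estimate.

\begin{proposition}\label{P:apriori}
Let $p\in(p_*',p_*)$, $q\in(1,\infty)$, and $[w]_{A_q}\le A$. There is $\delta=\delta(d,\Lambda,m,M,p,q,A)>0$ such that, if $(\mathrm H_\delta)$ holds and $F$ is bounded with bounded support, then the solution $u\in\cH^1_{2,\cD}(\cQ)$ of \eqref{eq:main} satisfies
\[
\|U\|_{L_{q,p,w}(\cQ)}\lesssim\|F\|_{L_{q,p,w}(\cQ)}.
\]
\end{proposition}

\subsection{Decomposition}
Put $K_0=10^7$. The next lemma holds at all scales, and its constant $N$ does not depend on $\ep$.

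\begin{lemma}\label{L:dec}
Let $2\le\hat p<p_*$. There is $N=N(d,\Lambda,m,M,\hat p)$, and for each $\ep>0$ there is $\delta=\delta(d,\Lambda,m,M,\hat p,\ep)>0$, such that the following holds under $(\mathrm H_\delta)$. If $X_0\in\bR^{d+1}$, $r>0$, and $u$ is a homogeneous solution in $\bQ_{K_0r}(X_0)$, then there is a function $V\ge0$ on $\bQ_r(X_0)$ with
\begin{align*}
\big((U-V)_+^2\big)^{1/2}_{\bQ_r(X_0)}&\le\ep\,(U^2)^{1/2}_{\bQ_{K_0r}(X_0)},\\
\operatorname*{ess\,sup}_{t\in I_r(t_0)}\big(V(t,\cdot)^{\hat p}\big)^{1/\hat p}_{B_r(x_0)}&\le N(U^2)^{1/2}_{\bQ_{K_0r}(X_0)}.
\end{align*}
\end{lemma}

\begin{proof}
We first consider four normalized positions:
\begin{enumerate}[(i)]
\item $B_{100}\subset\Omega$;
\item $0\in\p\cQ$ and $\bQ_{100}\cap\cD=\emptyset$;
\item $0\in\p\cQ$ and $\bQ_{100}\cap\cN=\emptyset$;
\item $0\in\Gamma$.
\end{enumerate}
In (ii)--(iv) we use the coordinates of Assumption \ref{A2} with $R=100$.

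\emph{Claim.} There is $N_0$ such that for all $\ep,L>0$ there is $\delta>0$ with the following property. Suppose that both assumptions hold with $\theta=\gamma=\delta$ and $R_0\ge100$, that $0<\lambda\le L$, and that one of (i)--(iv) holds. If $u$ is a homogeneous solution in $\bQ_{100}$ with $\|U\|_{L_2(\bQ_{100})}\le1$, then there is $V\ge0$ with
\[
\|(U-V)_+\|_{L_2(\bQ_1)}\le\ep,\qquad\operatorname*{ess\,sup}_{t\in I_1}\|V(t,\cdot)\|_{L_{\hat p}(B_1)}\le N_0.
\]

\textbf{Step 1: reduction to $\|u\|_{L_2(\bQ_4)}\le1$.} The bound $\|u\|_{L_2(\bQ_4)}\lesssim1$ is obvious if $\lambda\ge1$, and follows from \eqref{eq:poin} in positions (iii) and (iv).

In the remaining cases, let $\delta\le1/100$, so that $B_1(3e_1)\subset\Omega_4$. Fix $\psi\in C_c^\infty(B_1(3e_1))$ with integral $1$, and put $b(t)=\int u(t,x)\psi(x)\,dx$. The equation gives
\[
(e^{\lambda t}b)'=-e^{\lambda t}\int aDu\cdot D\psi\,dx.
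\]
Since $\lambda<1$, we get $|b(t)-b(0)e^{-\lambda t}|\lesssim1$ in $I_4$. The function $\tilde u=u-b(0)e^{-\lambda t}$ is a homogeneous solution in $\bQ_{100}$. By \eqref{eq:SP}, or the usual Poincar\'e inequality in position (i), $\|\tilde u\|_{L_2(\bQ_4)}\lesssim1$. It follows that $\lambda^{1/2}|b(0)|\lesssim1$, and so $|U-\tilde U|\lesssim1$ in $\bQ_{100}$. We may thus replace $u$ by $\tilde u$, at the cost of adding a constant to $V$.

After division by a constant independent of $\ep$ and $L$, it suffices to prove the claim when also $\|u\|_{L_2(\bQ_4)}\le1$.

\textbf{Step 2: compactness.} Let $N_0$ be the constant in Lemma \ref{L:model} with $p=\hat p$. Suppose that the reduced claim fails for some $\ep$ and $L$. Take counterexamples $(\Omega_k,\cD_k,a_k,\lambda_k,u_k)$ with $\delta_k\to0$, all in the same position. We pass to subsequences freely.

We may assume that $\lambda_k\to\lambda$, and that the averages of $a_k$ over $(-20,16)\times(\Omega_k\cap B_6)$ converge to a constant matrix $a$. Redefine $a_k=a$ outside $\bR\times\Omega_k$. By Assumption \ref{A1}, $a_k\to a$ in $L_1(\bQ_4)$, and hence almost everywhere along a subsequence.

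In position (i), put $\Omega=\bR^d$. In the other positions, let $(\Omega,\cD)$ be the flat configuration given by $\phi=200$ in (ii), by $\phi=-200$ in (iii), and by the locally uniform limit of the functions $\phi_k$ in (iv). By Assumption \ref{A2}, a compact subset of $\bQ_4\setminus\overline\cD$ misses $\overline{\cD_k}$ for large $k$, and a compact subset of $\bQ_4\setminus\cN$ misses $\cN_k$ for large $k$.

The zero extensions of $u_k$ and $Du_k$ converge weakly in $L_2(\bQ_4)$. By \eqref{eq:flat}, their limits are the zero extensions of $v$ and $Dv$ for some function $v$ on $I_4\times\Omega_4$. For each ball $B\Subset\Omega_4$, the equation and the Aubin--Lions lemma give $u_k\to v$ in $L_2(I_4\times B)$. By \eqref{eq:SP}, or the usual Sobolev inequality, $u_k$ is bounded in $L_2(I_4;L_s(B_4))$ for some $s>2$. Hence
\[
u_k\to v\quad\text{strongly in }L_2(\bQ_4).
\]

The identity which defines vanishing on $\cD_k$ passes to the limit in $\bQ_4\setminus\cN$. By Lemma \ref{L:hardy}, $\eta v\in W^{0,1}_{2,\cD}(\cQ)$ for all $\eta\in C_c^\infty(\bQ_4)$. The identity \eqref{eq:weak} passes to the limit for $\varphi\in C_c^\infty(\bQ_4\setminus\overline\cD)$. It extends to every test function $\varphi$ supported in $\bQ_4$ by means of $\chi_\ep\varphi$, since $\chi_\ep$ is now independent of $t$. So $v$ is a homogeneous solution of the limit problem in $\bQ_4$.

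Let $\eta\in C_c^\infty(\bQ_4)$ equal $1$ on $\bQ_1$. Comparing \eqref{eq:energy} for $u_k$ and for $v$, we obtain
\[
\int\eta^2a_kDu_k\cdot Du_k\,dX\to\int\eta^2aDv\cdot Dv\,dX.
\]
Since $a_kDv\to aDv$ in $L_2$ and $Du_k\rightharpoonup Dv$, it follows that
\[
\int\eta^2a_k(Du_k-Dv)\cdot(Du_k-Dv)\,dX\to0.
\]
Thus $U_k\to V:=|Dv|+\lambda^{1/2}|v|$ in $L_2(\bQ_1)$. By Lemma \ref{L:model}, this $V$ has both required properties for large $k$. This contradiction proves the claim.

\textbf{Step 3: arbitrary cylinders.} By \eqref{eq:cacc},
\[
(U^2)_{\bQ_r(X_0)}\lesssim(\lambda r^2)^{-1}(U^2)_{\bQ_{K_0r}(X_0)}.
\]
So $V=0$ works if $\lambda r^2\ge L_1$, for a suitable $L_1$ depending on $\ep$. Suppose that $\lambda r^2<L_1$. Then $r^2<L_1\delta R_0^2$, and $K_0r\le R_0$ for small $\delta$.

If $B_{100r}(x_0)$ misses $\p\Omega$, then either $U=0$ in $\bQ_r(X_0)$, or we take $(Y,r')=(X_0,r)$. Otherwise choose $y_1\in\p\Omega\cap B_{100r}(x_0)$, and put $Y_1=(t_0,y_1)$ and $r_1=200r$. If $\bQ_{100r_1}(Y_1)$ misses $\cD$ or $\cN$, take $(Y,r')=(Y_1,r_1)$. If it meets both, Lemma \ref{L:geo} $(a)$ gives $Y\in\Gamma\cap\bQ_{200r_1}(Y_1)$, and we take $r'=300r_1$. In each case,
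\[
\bQ_r(X_0)\subset\bQ_{r'}(Y)\subset\bQ_{100r'}(Y)\subset\bQ_{K_0r}(X_0).
\]
Rescaling $\bQ_{r'}(Y)$ to $\bQ_1$ leads to one of the positions (i)--(iv). The claim, with $L=K_0^2L_1$ and a fixed multiple of $\ep$, completes the proof.
\end{proof}

\subsection{Level set estimates}
The next lemma is a form of the real-variable argument of Caffarelli and Peral \cite{CP98} and Shen \cite{Shen07}. We need it both in space-time and in time alone. We therefore work in $\bR\times\bR^n$ with $n\in\{0,d\}$, where $\bQ_r=I_r$ if $n=0$. Let $\cM$ be the uncentered maximal operator over the cylinders $\bQ_r(X)$. A \emph{box} is a translate of $P_R=[-R^2,R^2)\times[-R,R)^n$ for some $R>0$.

\begin{lemma}\label{L:level}
Let $1\le s<q<\sigma\hat q<\infty$, where $0<\sigma\le1$. Let $K,N\ge1$ and $K_1=10(n+1)K$. Let $w$ be a weight such that $\cM$ has norm at most $N$ on $L_{q/s}(w)$, and
\[
w(Z)\le N(|Z|/|P|)^\sigma w(P)
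\]
for all boxes $P$ and measurable sets $Z\subset P$. There are $\ep\in(0,1)$ and $C$, depending only on $n,s,q,\hat q,\sigma,K,N$, with the following property.

Let $h\in L_s(\bQ_{K_1R})$ and $F\in L_q(w)$ be nonnegative. Suppose that whenever $\bQ_{Kr}(X)\subset\bQ_{K_1R}$, there is $V\ge0$ with
\begin{align*}
\big((h-V)_+^s\big)^{1/s}_{\bQ_r(X)}&\le\ep(h^s)^{1/s}_{\bQ_{Kr}(X)}+N(F^s)^{1/s}_{\bQ_{Kr}(X)},\\
(V^{\hat q})^{1/\hat q}_{\bQ_r(X)}&\le N(h^s)^{1/s}_{\bQ_{Kr}(X)}+N(F^s)^{1/s}_{\bQ_{Kr}(X)}.
\end{align*}
Then
\begin{equation}\label{eq:level}
\int_{\bQ_R}h^qw\,dX\le Cw(P_R)(h^s)^{q/s}_{\bQ_{K_1R}}+C\int F^qw\,dX.
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ by zero, and put
\[
H=(\cM h^s)^{1/s},\qquad G=(\cM F^s)^{1/s},\qquad\cA(\tau)=P_R\cap\{H>\tau\}.
\]
By the weak $(1,1)$ inequality, $|\cA(\tau)|<|P_R|$ for $\tau>\tau_0:=C(h^s)^{1/s}_{\bQ_{K_1R}}$. Fix such a $\tau$. Divide $P_R$ repeatedly into $4\cdot2^n$ congruent boxes. The relatively open set $\cA(\tau)$ is the disjoint union of the maximal dyadic boxes that it contains.

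Let $P$ be one of them, of generation $k\ge1$, and suppose that $G\le\ep\tau$ somewhere in $P$. The parent of $P$ contains a point $Y$ with $H(Y)\le\tau$. With $r=5(n+1)2^{-k}R$, we have $P\subset\bQ_r(Y)$ and $\bQ_{3Kr}(Y)\subset\bQ_{K_1R}$. A cylinder of radius $r'$ which meets $P$ lies in $\bQ_{3\max\{r,r'\}}(Y)$. Hence, if $\kappa^s>3^{n+2}$,
\[
P\cap\cA(\kappa\tau)\subset\big\{\cM(h^s\bI_{\bQ_{3r}(Y)})>(\kappa\tau)^s\big\}.
\]
The function $V$ associated with $\bQ_{3r}(Y)$ satisfies
\[
\big((h-V)_+^s\big)^{1/s}_{\bQ_{3r}(Y)}\le2N\ep\tau,\qquad(V^{\hat q})^{1/\hat q}_{\bQ_{3r}(Y)}\le2N\tau.
\]
Use $h\le(h-V)_++V$, H\"older's inequality, and the weak $(1,1)$ inequality for $(h-V)_+^s$ and $V^{\hat q}$. This gives $|P\cap\cA(\kappa\tau)|\le C(\ep^s+\kappa^{-\hat q})|P|$. Passing to $w$ and summing over $P$, we get
\[
w(\cA(\kappa\tau))\le C_1(\ep^s+\kappa^{-\hat q})^\sigma w(\cA(\tau))+w(\{G>\ep\tau\}),\qquad\tau>\tau_0.
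\]
Since $q<\sigma\hat q$, we can choose first $\kappa$ and then $\ep$ so that $C_1\kappa^q(\ep^s+\kappa^{-\hat q})^\sigma\le1/2$. For every $S>0$ we then have
\[
\int_0^{\kappa S}w(\cA(\tau))\tau^{q-1}\,d\tau\le C\tau_0^qw(P_R)+\frac12\int_0^Sw(\cA(\tau))\tau^{q-1}\,d\tau+C\int G^qw\,dX.
\]
The middle term is finite and can be absorbed. Let $S\to\infty$, and use $h\le H$ and the boundedness of $\cM$.
\end{proof}

\begin{lemma}\label{L:RH}
Let $2<\hat p<p_*$. There is $\delta>0$ such that, under $(\mathrm H_\delta)$, every homogeneous solution in a cylinder $\bQ_{2R}(X_0)$ satisfies
\[
(U^{\hat p})^{1/\hat p}_{\bQ_R(X_0)}\lesssim(U)_{\bQ_{2R}(X_0)}.
\]
\end{lemma}

\begin{proof}
By scaling, take $X_0=0$ and $R=1$. Fix $\hat q\in(\hat p,p_*)$. Lemma \ref{L:dec} with the exponent $\hat q$ verifies the hypotheses of Lemma \ref{L:level} with $n=d$, $s=2$, $q=\hat p$, $w=1$, $\sigma=1$, $h=U$, and $F=0$. Hence
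\[
(U^{\hat p})^{1/\hat p}_{\bQ_\ell(X)}\lesssim(U^2)^{1/2}_{\bQ_{K_1\ell}(X)}\qquad\text{whenever }\bQ_{K_1\ell}(X)\Subset\bQ_2.
\]
In particular, $U\in L_{\hat p}(\bQ_{3/2})$. For $1\le r<r'\le3/2$, cover $\bQ_r$ by cylinders of radius $(r'-r)/K_1$. Then use interpolation and Young's inequality to get
\begin{align*}
\|U\|_{L_{\hat p}(\bQ_r)}&\le C(r'-r)^{-(d+2)/2}\|U\|_{L_2(\bQ_{r'})}\\
&\le\tfrac12\|U\|_{L_{\hat p}(\bQ_{r'})}+C(r'-r)^{-C}\|U\|_{L_1(\bQ_2)}.
\end{align*}
The usual iteration \cite[Chapter V]{Gia83} removes the first term on the right.
\end{proof}

We now pass to the time variable. For fixed $p$, write $\Phi_U(t)=\|U(t,\cdot)\|_{L_p(\Omega)}$, and define $\Phi_F$ likewise. The following lemma takes the place of the decomposition in \cite[Section 4.1]{CDL23}, which requires $p\le2$ when the separation moves.

\begin{lemma}\label{L:slab}
Let $1<p<p_*$. There is $N=N(d,\Lambda,m,M,p)$, and for each $\ep>0$ there is $\delta>0$, such that the following holds under $(\mathrm H_\delta)$. If $u$ is a homogeneous solution in $I_{2K_0r}(t_0)\times\bR^d$ and $b:=(\Phi_U)_{I_{2K_0r}(t_0)}<\infty$, then
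\[
\big((\Phi_U-Nb)_+^p\big)^{1/p}_{I_r(t_0)}\le\ep b.
\]
\end{lemma}

\begin{proof}
Fix $\hat p\in(\max\{p,2\},p_*)$. Cover $\bR^d$ by balls $B_r(x_j)$ such that the balls $B_{2K_0r}(x_j)$ have bounded overlap. Put $X_j=(t_0,x_j)$ and $b_j=(U)_{\bQ_{2K_0r}(X_j)}$. H\"older's inequality in $x$ and Minkowski's inequality give
\begin{equation}\label{eq:sum}
\Big(\sum_jr^db_j^p\Big)^{1/p}\lesssim r^{-2}\int_{I_{2K_0r}(t_0)}\Big(\sum_j\|U(t,\cdot)\|^p_{L_p(B_{2K_0r}(x_j))}\Big)^{1/p}dt\lesssim b.
\end{equation}
By Lemma \ref{L:RH}, $(U^{\hat p})^{1/\hat p}_{\bQ_{K_0r}(X_j)}\lesssim b_j$. Apply Lemma \ref{L:dec} at $X_j$, with a parameter $\ep_1$ in place of $\ep$, to obtain $V_j$. Put $W_j=(U-V_j)_+$ on $\bQ_r(X_j)$. Since $W_j\le U$, we have both
\[
(W_j^2)^{1/2}_{\bQ_r(X_j)}\lesssim\ep_1b_j\qquad\text{and}\qquad(W_j^{\hat p})^{1/\hat p}_{\bQ_r(X_j)}\lesssim b_j.
\]
By H\"older's inequality, $(W_j^p)^{1/p}_{\bQ_r(X_j)}\lesssim\ep_1^\vartheta b_j$ for some $\vartheta=\vartheta(p,\hat p)>0$. For almost every $t\in I_r(t_0)$,
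\[
\Phi_U(t)\le\Big(\sum_j\|W_j(t,\cdot)\|^p_{L_p(B_r(x_j))}\Big)^{1/p}+\Big(\sum_j\|V_j(t,\cdot)\|^p_{L_p(B_r(x_j))}\Big)^{1/p}.
\]
Since $\|V_j(t,\cdot)\|^p_{L_p(B_r(x_j))}\lesssim r^db_j^p$, \eqref{eq:sum} bounds the second term by $Nb$. Again by \eqref{eq:sum}, the $L_p$-mean of the first term over $I_r(t_0)$ is at most $C\ep_1^\vartheta b$. Choose $\ep_1$ with $C\ep_1^\vartheta\le\ep$.
\end{proof}

\subsection{Proof of Proposition \ref{P:apriori}}
Let $\mathbf S(q,p,w)$ denote the assertion of the proposition. Lemma \ref{L:L2} $(c)$ gives $\mathbf S(2,2,1)$. By \eqref{eq:dual} for $\cH^1_2$ solutions and time reflection,
\begin{equation}\label{eq:Sdual}
\mathbf S(q,p,1)\quad\text{implies}\quad\mathbf S(q',p',1).
\end{equation}
Below, $\delta$ is decreased finitely many times.

\textbf{Step 1: unmixed norms.} Let $2<p<\hat p<p_*$. Given $\bQ_r(X)$, write $u=u^{(1)}+u^{(2)}$, where $u^{(1)}$ is the $\cH^1_2$ solution whose data are multiplied by $\bI_{\bQ_{2r}(X)}$. Then $u^{(2)}$ is a homogeneous solution in $\bQ_{2r}(X)$. Lemmas \ref{L:L2} $(c)$ and \ref{L:RH} give
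\begin{align*}
\big((U^{(1)})^2\big)^{1/2}_{\bQ_{2r}(X)}&\lesssim(F^2)^{1/2}_{\bQ_{2r}(X)},\\
\big((U^{(2)})^{\hat p}\big)^{1/\hat p}_{\bQ_r(X)}&\lesssim(U^2)^{1/2}_{\bQ_{2r}(X)}+(F^2)^{1/2}_{\bQ_{2r}(X)}.
\end{align*}
So Lemma \ref{L:level} applies with $n=d$, $(s,q,\hat q)=(2,p,\hat p)$, $w=1$, $h=U$, and $V=U^{(2)}$. Since $U\in L_2(\bR^{d+1})$, the first term on the right of \eqref{eq:level} tends to zero as $R\to\infty$. This proves $\mathbf S(p,p,1)$. By \eqref{eq:Sdual}, it holds for all $p\in(p_*',p_*)$.

\textbf{Step 2: raising the exponent in time.} Let $p\in(p_*',p_*)$ and $1<s\le p$, and suppose that $\mathbf S(s,p,1)$ holds. Let $w\in A_{q_1}$ with $1<q_1<q/s$. We prove $\mathbf S(q,p,w)$.

By standard properties of weights \cite[Chapter 7]{Gra14}, $w$ satisfies the hypotheses of Lemma \ref{L:level} with $n=0$, where $\sigma$ and $N$ are controlled by the exponents and $[w]_{A_{q_1}}$. Moreover, $w(I_R)\lesssim R^{2q_1}w(I_1)$ for $R\ge1$. Fix $\hat q>q/\sigma$.

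Given $I=I_r(t_0)$, put $I^*=I_{2K_0r}(t_0)$. Write $u=u^{(1)}+u^{(2)}$, where now the data of $u^{(1)}$ are multiplied by $\bI_{I^*}(t)$. By $\mathbf S(s,p,1)$,
\[
(\Phi_{U^{(1)}}^s)^{1/s}_{I^*}\le C(\Phi_F^s)^{1/s}_{I^*},\qquad
b:=(\Phi_{U^{(2)}})_{I^*}\le(\Phi_U^s)^{1/s}_{I^*}+C(\Phi_F^s)^{1/s}_{I^*}.
\]
Let $V$ be the constant $Nb$ given by Lemma \ref{L:slab} for $u^{(2)}$. We have
\[
(\Phi_U-V)_+\le\Phi_{U^{(1)}}+(\Phi_{U^{(2)}}-V)_+.
\]
Since $s\le p$, that lemma gives, for any $\ep\in(0,1)$ and small $\delta$,
\[
\big((\Phi_U-V)_+^s\big)^{1/s}_I\le\ep(\Phi_U^s)^{1/s}_{I^*}+C(\Phi_F^s)^{1/s}_{I^*}.
\]
The constants $C$ and $N$ do not depend on $\ep$. Thus Lemma \ref{L:level} applies to $\Phi_U$ and $\Phi_F$. By $\mathbf S(s,p,1)$ we have $\Phi_U\in L_s(\bR)$, so the first term on the right of \eqref{eq:level} is $O(R^{2q_1-2q/s})$. Letting $R\to\infty$ proves $\mathbf S(q,p,w)$.

\textbf{Step 3: all exponents and weights.} Step 1, and Step 2 with $s=p$, give $\mathbf S(q,p,1)$ for $q\ge p$. If $q<p$, then $q'>p'$, and $\mathbf S(q,p,1)$ follows from \eqref{eq:Sdual}. Finally, let $[w]_{A_q}\le A$. There is $q_1=q_1(q,A)\in(1,q)$ with $[w]_{A_{q_1}}\le C(q,A)$; see \cite[Chapter 7]{Gra14}. Apply Step 2 once more, with $1<s<\min\{p,q/q_1\}$. \qed

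%========================================
\section{Proof of Theorem \ref{T1}}\label{S5}
%========================================

\begin{proof}[Proof of $(a)$]
By Lemma \ref{L:stat} and \eqref{eq:alpha}, $p_*\ge2+1/(1-\alpha)>3$, and $p_*\ge4$ if $m=0$. The function \eqref{eq:sqrt} is a bounded stationary solution in $B_2^+$ for the Laplacian, with $\phi=0$ and $f=0$. Its gradient is not in $L_4(B_1^+)$. Hence $p_*\le4$.
\end{proof}

\begin{proof}[Proof of $(b)$]
Note that $[w']_{A_{q'}}\le A^{q'-1}$. Choose $\delta$ so that Proposition \ref{P:apriori} applies both to $(q,p,w)$ and, for the adjoint problem, to $(q',p',w')$. Put $\theta=\gamma=\delta$ and $L=1/\delta$.

\emph{Existence.} First let $T=\infty$. If the data are bounded with bounded support, the $\cH^1_2$ solution satisfies \eqref{eq:est} and vanishes on $\cD$. By Lemma \ref{L:hardy} and the equation, it belongs to $\cH^1_{q,p,w,\cD}(\cQ)$. Such data are dense, so \eqref{eq:est} yields a solution for all data.

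If $T<\infty$, extend the data by zero, solve in $\cQ$, and restrict to $\cQ^T$. To check \eqref{eq:weak} for a test function $\varphi$ vanishing at $t=T$, use $\zeta_k(t)\varphi$, where $\zeta_k=1$ for $t<T-2/k$, $\zeta_k=0$ for $t>T-1/k$, and $|\zeta_k'|\le2k$. The functions $\zeta_k'\varphi$ are uniformly bounded and their supports have measure tending to zero, so we may let $k\to\infty$.

\emph{Uniqueness.} Let $u\in\cH^1_{q,p,w,\cD^T}(\cQ^T)$ be a solution with zero data. Let $\tilde f\in C_c^\infty(\cQ^{T_1})$ with $T_1<T$, and let $v$ be the $\cH^1_2$ solution of the adjoint problem in $\cQ$ with data $(0,\tilde f)$. As above, $v\in\cH^1_{q',p',w',\cD}(\cQ)$. By Lemma \ref{L:L2} $(c)$, $v=0$ for $t>T_1$.

Take $T_2\in(T_1,T)$ and a smooth $\zeta(t)$ equal to $1$ for $t\le T_1$ and to $0$ for $t\ge T_2$. Then $\zeta u\in\cH^1_{q,p,w,\cD}(\cQ)$ solves \eqref{eq:main} in $\cQ$ with data $(0,-\zeta'u)$. By \eqref{eq:dual},
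\[
\int_{\cQ^T}\tilde fu\,dX=-\int_{\cQ^T}\zeta'uv\,dX=0.
\]
Since $\tilde f$ and $T_1$ are arbitrary, $u=0$.
\end{proof}

%========================================
\section{Proofs of Theorem \ref{T2} and Proposition \ref{P3}}\label{S6}
%========================================

\begin{lemma}\label{L:open}
The exponent $p_*$ is not admissible.
\end{lemma}

\begin{proof}
We show that if $p>2$ is admissible, then so is some larger exponent. Let $v$ be a stationary solution in $B_2^+$ with $|v|,|f|\le1$. Let $x_0^1=0$ and $B_{4r}(x_0)\subset B_2$. Put $c=0$ if $B_{3r}(x_0)$ meets $E$, and $c=(v)_{B_{3r}^+(x_0)}$ otherwise. In the first case, $E\cap B_{4r}(x_0)$ has $(d-1)$-dimensional measure $\gtrsim r^{d-1}$. In both cases $v-c$ is a stationary solution in $B_{3r}^+(x_0)$. The rescaled estimate \eqref{eq:adm}, local boundedness, and the Poincar\'e inequality give
\[
(|Dv|^p)^{1/p}_{B_r^+(x_0)}\lesssim r^{-1}\|v-c\|_{L_\infty(B_{2r}^+(x_0))}+r\lesssim(|Dv|^2)^{1/2}_{B_{4r}^+(x_0)}+1.
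\]
Together with interior estimates, this shows that $\Psi=(1+|Dv|)\bI_{B_2^+}$ satisfies
\[
(\Psi^p)^{1/p}_{B_r(x)}\lesssim(\Psi^2)^{1/2}_{B_{14r}(x)}\qquad\text{whenever }B_{14r}(x)\subset B_2.
\]
By Gehring's lemma \cite[Chapter V]{Gia83} and the Caccioppoli inequality,
\[
\|\Psi\|_{L_{\tilde p}(B_1)}\lesssim\|\Psi\|_{L_2(B_{3/2})}\lesssim1
\]
for some $\tilde p>p$ independent of $v$ and of the configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(a)$ Suppose that such a constant $C$ exists. In this proof, implicit constants may also depend on $C$ and $\lambda$.

\emph{Case 1: $p\ge p_*$.} Here we use only the existence of solutions satisfying \eqref{eq:est}. Fix a flat configuration and a stationary solution $v$ in $B_2^+$ with $|v|,|f|\le1$.

We need $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, $\|\eta\|_{C^2}\lesssim1$, and $a^{1j}D_j\eta=0$ on $\{x^1=0\}$. Take $\eta(x)=\eta_0(x-\omega(x^1)e)$, where $e=ae_1/a^{11}$, $\eta_0\in C_c^\infty(B_{3/2})$ equals $1$ on $B_{5/4}$, and $\omega$ is a smooth function with $\omega(\tau)=\tau$ near $0$ and $|\omega e|\le1/4$.

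Fix a nonzero $\zeta\in C_c^\infty(\bR)$. Use $\eta\varphi$ in \eqref{eq:stat} and integrate the term $\varphi\,aD\eta\cdot Dv$ by parts. No boundary term appears. We find that $u=\zeta\eta v$ is an $\cH^1_2$ solution of \eqref{eq:main} with the data
\[
\tilde g=2\zeta v\,aD\eta,\qquad\tilde f=\zeta(\eta f-v\,a^{ij}D_{ij}\eta-\lambda\eta v)-\zeta'\eta v.
\]
These are uniformly bounded and supported in a fixed bounded set. By hypothesis, there is a solution $\tilde u\in\cH^1_{q,p,\cD}(\cQ)$ with the same data and $\|D\tilde u\|_{L_{q,p}}\lesssim1$.

Since $p>2$, any mollification of $\tilde u-u$ in time is a homogeneous solution in $\bR^{d+1}$ whose $L_2(\bQ_R)$-norm grows at most polynomially. By Lemma \ref{L:L2} $(b)$, $\tilde u=u$. Hence $\|Dv\|_{L_p(B_1^+)}\lesssim1$. So $p$ is admissible, and therefore so is $p_*$. This contradicts Lemma \ref{L:open}.

\emph{Case 2: $p\le p_*'$.} Let $\mathcal Y=W^{0,1}_{q',p',\cD}(\cQ)$, a reflexive space. For a test function $\varphi$, let $\ell_\varphi\in\mathcal Y^*$ send $u$ to the left-hand side of \eqref{eq:weak}. By the Hahn--Banach theorem,
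\[
\ell_\varphi(u)=\int_\cQ(\tilde fu-\tilde g\cdot Du)\,dX,\qquad\|\tilde f\|_{L_{q,p}}+\|\tilde g\|_{L_{q,p}}\lesssim\|\ell_\varphi\|.
\]
Thus $\varphi(-t,x)$ solves \eqref{eq:main} with the time reflections of $\tilde g$ and $\tilde f$ as data. Uniqueness and \eqref{eq:est} give $\|\varphi\|_{W^{0,1}_{q,p}}\lesssim\|\ell_\varphi\|$.

Now let $g_i,f\in L_{q',p'}(\cQ)$. The map $\ell_\varphi\mapsto\int_\cQ(f\varphi-g\cdot D\varphi)\,dX$ is a well-defined functional on a subspace of $\mathcal Y^*$, of norm $\lesssim\|F\|_{L_{q',p'}}$. By the Hahn--Banach theorem and reflexivity, it is represented by some $u\in\mathcal Y$ with the same bound. This $u$ solves \eqref{eq:main}. Since $p'\ge p_*$, this contradicts Case 1 for the pair $(q',p')$.

$(b)$ Take the Laplacian and $\phi=M|x^3|$. In the variables $\bar x=(x^1,x^2,x^3)$, the set $E$ is a cone. It meets $\bS^2$ in an arc $Z$ lying within distance $1/M$ of $e_2$. Let $h$ be the first Dirichlet eigenfunction of $\bS^2\setminus Z$, with eigenvalue $\kappa(\kappa+1)$, $\kappa>0$. It is bounded, and it is even in $x^1$ because the eigenvalue is simple. So $v=|\bar x|^\kappa h(\bar x/|\bar x|)$ is a bounded stationary solution in $B_2^+$ with $f=0$.

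Let $\vartheta$ be the distance to $e_2$ on $\bS^2$. The function $\min\{1,\log_+(M\vartheta)/\log M\}$ vanishes near $Z$, equals $1$ on a hemisphere, and has Dirichlet integral at most $2\pi/\log M$. Hence $\kappa\le1/\log M$. Since $p_*\le4$, we may assume $\log M>6$. As $Dv$ is homogeneous of degree $\kappa-1$ in $\bar x$, it is not in $L_{3/(1-\kappa)}(B_1^+)$. Therefore $p_*\le3/(1-\kappa)\le3+6/\log M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $E=\{x^1=0,\,x^2\ge0\}\subset\bR^2$ and
\[
S=[1,2]\times[-2,-1],\qquad S'=[0,2]\times[-2,-1],\qquad S''=[1,2]\times[-2,0].
\]
There is an absolute constant $c\in(0,1)$ with the following property. If $z\ge0$ is continuous on $[0,1]\times(\bR^2\setminus E)$, solves the heat equation in the interior, and satisfies $z(0,\cdot)\ge1$ on $S$, then
\begin{equation}\label{eq:spread}
z\ge c\quad\text{on }[1/2,1]\times(S'\cup S'').
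\end{equation}
To see this, compare $z$ with the solutions of the heat equation in $(-3,3)\times(-3,-1/2)$ and in $(1/2,3)\times(-3,3)$ which have zero lateral values and start from a fixed bump function supported in $S$. These solutions are positive for $t>0$.

Choose $L\ge2$ with $c^2L^{1-2/p-2/q}>1$. Put $\ell_k=L^{-k}$, $t_0=0$, and $t_{k+1}=t_k+2\ell_k^2$. The sequence $t_k$ is bounded. Let $a(t)=\operatorname{diag}(L^{-2},1)$ on the intervals $(t_k+\ell_k^2,t_{k+1})$, $k\ge0$, and let $a(t)$ be the identity otherwise.

Take a nonzero $f\in C_c^\infty((-1,0)\times\bR^2_+)$ with $f\le0$, and let $u$ be the $\cH^1_2$ solution with $g=0$. By the weak maximum principle, $u\ge0$. Let $v$ be the even extension of $e^{\lambda t}u$ in $x^1$. It is continuous off $\bR\times E$ and solves $v_t=a^{ij}D_{ij}v$ there for $t>0$. By the strong maximum principle, $b:=\min_Sv(0,\cdot)>0$.

We show by induction that $v(t_k,\cdot)\ge c^{2k}b$ on $\ell_kS$. Assuming this for $k$, apply \eqref{eq:spread} to $v(t_k+\ell_k^2t,\ell_kx)$ to get
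\begin{equation}\label{eq:lower}
v\ge c^{2k+1}b\quad\text{on }[t_k+\ell_k^2/2,\,t_k+\ell_k^2]\times\ell_kS'.
\end{equation}
The function $v(t_k+\ell_k^2+\ell_k^2t,\,\ell_{k+1}x^1,\,\ell_kx^2)$ also solves the heat equation for $0<t<1$. By \eqref{eq:lower}, it is at least $c^{2k+1}b$ on $\{0\}\times S$. Hence \eqref{eq:spread} gives $v(t_{k+1},\cdot)\ge c^{2k+2}b$ on $[\ell_{k+1},2\ell_{k+1}]\times[-2\ell_k,0]$. This set contains $\ell_{k+1}S$, which completes the induction.

Since $u(t,\cdot)$ has zero trace on $E$, the Poincar\'e inequality in $B^+_{3\ell_k}$ and \eqref{eq:lower} yield
\[
\|Du\|_{L_{q,p}(\cQ)}\ge c_1c^{2k}\ell_k^{2/p+2/q-1}=c_1\big(c^2L^{1-2/p-2/q}\big)^k,
\]
with $c_1>0$ independent of $k$. So $Du\notin L_{q,p}(\cQ)$. On the other hand, $p,q>2$, so any solution in $\cH^1_{q,p,\cD}(\cQ)$ would coincide with $u$ by Lemma \ref{L:L2} $(b)$. Hence there is no such solution.
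\end{proof}

\begin{thebibliography}{99}

\bibitem{BC21} R. M. Brown and L. D. Croyle, Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains, \emph{Complex Var. Elliptic Equ.} 66 (2021), 181--193.

\bibitem{BW05} S.-S. Byun and L. Wang, Parabolic equations in Reifenberg domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 271--301.

\bibitem{CP98} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CDL21} J. Choi, H. Dong, and Z. Li, Optimal regularity for a Dirichlet-conormal problem in Reifenberg flat domain, \emph{Appl. Math. Optim.} 83 (2021); arXiv:1904.00545.

\bibitem{CDL22} J. Choi, H. Dong, and Z. Li, Optimal regularity of mixed Dirichlet-conormal boundary value problems for parabolic operators, \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2101.01654.

\bibitem{CDL23} J. Choi, H. Dong, and Z. Li, Mixed boundary value problems for parabolic equations in Sobolev spaces with mixed-norms, arXiv:2203.03321.

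\bibitem{CFR26} R. Colombo, X. Fern\'andez-Real, and X. Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability, arXiv:2607.14909.

\bibitem{DK18} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.

\bibitem{DL21} H. Dong and Z. Li, The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions, \emph{Comm. Partial Differential Equations} 46 (2021); arXiv:2003.10980.

\bibitem{Gia83} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{Gra14} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem{HR08} M. Hieber and J. Rehberg, Quasilinear parabolic systems with mixed boundary conditions on nonsmooth domains, \emph{SIAM J. Math. Anal.} 40 (2008), 292--305.

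\bibitem{JK95} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{KL26} R. Khandelwal and Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.

\bibitem{Kr07} N. V. Krylov, Parabolic equations with VMO coefficients in Sobolev spaces with mixed norms, \emph{J. Funct. Anal.} 250 (2007), 521--558.

\bibitem{LSU68} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LMS14} A. Lemenant, E. Milakis, and L. V. Spinolo, On the extension property of Reifenberg-flat domains, \emph{Ann. Acad. Sci. Fenn. Math.} 39 (2014), 51--71.

\bibitem{MY26} W. Ma and S. Yang, Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains, arXiv:2610.05753.

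\bibitem{MM07} I. Mitrea and M. Mitrea, The Poisson problem with mixed boundary conditions in Sobolev and Besov spaces in non-smooth domains, \emph{Trans. Amer. Math. Soc.} 359 (2007), 4143--4182.

\bibitem{Sav97a} G. Savar\'e, Regularity and perturbation results for mixed second order elliptic problems, \emph{Comm. Partial Differential Equations} 22 (1997), 869--899.

\bibitem{Sav97b} G. Savar\'e, Parabolic problems with mixed variable lateral conditions: an abstract approach, \emph{J. Math. Pures Appl.} 76 (1997), 321--351.

\bibitem{Shen07} Z. Shen, The $L^p$ boundary value problems on Lipschitz domains, \emph{Adv. Math.} 216 (2007), 212--254.

\bibitem{Sho97} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

\end{thebibliography}

\end{document}
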